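\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introprop}[introthm]{Proposition}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ta}{\widetilde{\alpha}}
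\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Injectivity for Du Bois complexes beyond the Du Bois range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The injectivity theorem for the dual of the $k$-th Du Bois complex is known for
varieties with $(k-1)$-Du Bois singularities. We show that when a torus acts,
this hypothesis is needed only for the invariants of the stabilizers. This gives
injectivity for all $k$ for many varieties that are not even Du Bois. For
arbitrary singularities we prove a version for truncated de Rham complexes. For
isolated hypersurface singularities we compute the kernel for every $k$, and so
decide exactly when injectivity holds.
\end{abstract}

\maketitle

\section{Introduction}

On a singular complex variety $Z$, the role of the sheaf of $p$-forms in Hodge
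theory is taken over by the Du Bois complex $\DB_Z^p$. Two sheaves map to it
naturally: the K\"ahler differentials $\Omega_Z^p$ and the sheaf
$\cH^0\DB_Z^p$. Most of what follows applies to both, so we make one of the two
choices for all $p$ and write $A_Z^p$ for it. We put
\[
C_Z^p={\rm Cone}\big(A_Z^p\to\DB_Z^p\big)\quad\text{and}\quad
\Sigma_k(Z)=\bigcup_{p<k}\Supp C_Z^p .
\]
Thus $\Sigma_k(Z)$ is the locus where $Z$ is not $(k-1)$-Du Bois in the sense of
\cite{MP} for the first choice, and where it is not pre-$(k-1)$-Du Bois in the
sense of \cite{SVV} for the second. The object of this paper is the sheaf
\[
\cN_Z^k=\bigoplus_i\ker\Big(\sExt^i_{\shO_Z}(\DB_Z^k,\omega_Z^\bullet)
\longrightarrow\sExt^i_{\shO_Z}(A_Z^k,\omega_Z^\bullet)\Big).
\]

The \emph{injectivity theorem} says that $\cN_Z^k=0$ if $\Sigma_k(Z)$ is empty.
For $k=0$ it is due to Kov\'acs and Schwede \cite{KS}. Musta\c{t}\u{a} and Popa
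\cite[Theorem~A]{MP} proved it for local complete intersections and all $k$, and
deduced that $k$-rational local complete intersections are $k$-Du Bois. For
$A^p=\cH^0\DB^p$, it was proved for isolated singularities and conjectured in
general by Popa, Shen and Vo \cite{PSV}, and the conjecture was settled by
Kov\'acs \cite{Ko}; see \cite{NN} for pairs. Chen, Dirks and Olano
\cite[Theorem~C]{CDO} treat both choices of $A^p$, for all varieties, using
duality for filtered $\Dmod$-modules.

These statements give no information at the points of $\Sigma_k(Z)$. For
instance, at a point that is not Du Bois they only apply to $k=0$. We study here
what happens at such points. The best conceivable answer, that $\cN_Z^k$ always
vanishes, is false. We prove two extensions of the injectivity theorem that do
hold along $\Sigma_k(Z)$, each containing the theorem itself as a special case,
and we give a complete answer for isolated hypersurface singularities.

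\medskip
\noindent{\bf Results for arbitrary varieties.}
Let a torus $T$ act on an affine variety $Z$. For $x\in Z$, let $T_x$ be the
identity component of the stabilizer. Let $\sigma(x)$ be the \emph{orbit cone} of
$x$, the convex cone spanned by the weights of the semi-invariant functions that
do not vanish at $x$. We define
\[
\Sigma_k^T(Z)\subseteq\Sigma_k(Z)
\]
to be the set of points $x$ such that, for some $p<k$, some
\emph{$T_x$-invariant} element of $H^*(Z,C_Z^p)$ has nonzero germ at $x$. Our
main result is the following.

\begin{introthm}\label{thm:torus}
Let a torus $T$ act on an affine variety $Z$, and let $k\ge0$. Every weight of
$T$ on $\Gamma(Z,\cN_Z^k)$ lies in $\sigma(x)$ for some $x\in\Sigma_k^T(Z)$. In
particular, if $\Sigma_k^T(Z)$ is empty, then
\[
\derR\sHom_{\shO_Z}(\DB_Z^k,\omega_Z^\bullet)\longrightarrow
\derR\sHom_{\shO_Z}(A_Z^k,\omega_Z^\bullet)
\]
is injective on all cohomology sheaves.
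\end{introthm}

For the trivial torus this is the injectivity theorem. In general the new
hypothesis is much weaker, and it can hold for all $k$ at once.

\begin{introcor}\label{cor:examples}
Let $Z=\Spec R$ be an affine variety.
\begin{enumerate}
\item[i)] Suppose that $R=\bigoplus_{j\ge0}R_j$ is graded, and let
$W=\Spec R_0\subseteq Z$. If $\Sigma_k(W)$ and $\Sigma_k(Z\smallsetminus W)$ are
empty, then $\cN_Z^k=0$. In particular, $\cN_Z^k=0$ for all $k$ if $Z$ is a
weighted homogeneous isolated singularity.
\item[ii)] If $Z$ is toric, not necessarily normal, then $\cN_Z^k=0$ for all $k$.
\item[iii)] If $Z$ is normal and irreducible, with a torus action whose general
orbit has codimension one, and $A^p=\cH^0\DB^p$, then $\cN_Z^k=0$ for all $k$.
\end{enumerate}
\end{introcor}

In i), the singularities of $Z$ along $W$ can be arbitrarily far from Du Bois.
(For the cone over a smooth projective variety, the assertion can also be read
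off from the description of its Du Bois complexes in \cite{SVV}.) An example for
iii) is the hypersurface $(x_1x_2)^4+(x_3x_4)^4+(x_5x_6)^4=0$, which fails to be
Du Bois in codimension two.

The implication from $k$-rational to $k$-Du Bois improves accordingly. Suppose
that $\Sigma_k^T(Z)=\emptyset$ and that
$A_Z^k\to\derR\mu_*\Omega^k_{\widetilde Z}(\log D)$ is an isomorphism for a log
resolution $\mu$, \emph{in the single degree $k$}. This map factors through
$\DB_Z^k$, so the morphism in Theorem~\ref{thm:torus} is also surjective on
cohomology, and $A_Z^k\simeq\DB_Z^k$.

Without symmetry, one can still cross $\Sigma_k(Z)$ by taking the forms of degree
at most $k$ together. Given regular functions $g=(g_1,\dots,g_s)$ on $Z$ and
variables $y=(y_1,\dots,y_s)$, let $A^{\le k}_{Z,g}$ be the complex
\[
A_Z^0[y]/(y-g)^{k+1}\overset{d}\longrightarrow A_Z^1[y]/(y-g)^{k}
\overset{d}\longrightarrow\cdots\overset{d}\longrightarrow A_Z^k[y]/(y-g)=A_Z^k,
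\]
where $d$ is $\CC[y]$-linear. We define $\DB^{\le k}_{Z,g}$ in the same way.
These are truncated de Rham complexes relative to $g\colon Z\to\Aff^s$, and for
$s=0$ they are the usual truncations. We state the result in terms of local
cohomology, so that injectivity becomes surjectivity.

\begin{introthm}\label{thm:truncated}
Let $Z$ be a variety, $k\ge0$, and $g\colon Z\to\Aff^s$ a morphism whose
restriction to $\Sigma_k(Z)$ has finite fibers. Then for all $x\in Z$ and all $i$
the map
\[
H_x^i\big(A^{\le k}_{Z,g}\big)\longrightarrow H_x^i\big(\DB^{\le k}_{Z,g}\big)
\]
is surjective.
\end{introthm}

This applies locally to every variety, with $g$ a general projection and
$s=\max\{\dim\Sigma_k(Z),0\}$. If $\Sigma_k(Z)$ is empty, the cone of
$A^{\le k}_{Z,g}\to\DB^{\le k}_{Z,g}$ is $C_Z^k[-k]$, and local duality gives back
the injectivity theorem. The condition on the fibers cannot be removed; see
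Remark~\ref{rmk:product}.

\medskip
\noindent{\bf Results for hypersurfaces.}
Here we take $A^p=\Omega^p$. Let $Z$ be defined by $f$ in a smooth variety $X$ of
dimension $n\ge2$, and let $x\in Z$ be an isolated singular point. The Milnor
algebra $M_f=\shO_{X,x}/(\partial f)$ has a decreasing filtration
$V^\bullet M_f$, whose jumps are the spectral numbers of $f$, taken in $(0,n)$.
It satisfies $fV^\beta M_f\subseteq V^{\beta+1}M_f$.

\begin{introthm}\label{thm:kernel}
For $1\le k\le n-1$, the map
$\sExt^i_{\shO_Z}(\DB_Z^k,\omega_Z)_x\to\sExt^i_{\shO_Z}(\Omega_Z^k,\omega_Z)_x$
is injective if $i\ne k$. For $i=k$ its kernel is isomorphic to
\[
\big(V^{k+1}M_f\cap fM_f\big)\big/fV^kM_f .
\]
\end{introthm}

The hypothesis of \cite[Theorem~A]{MP} amounts here to $V^kM_f=M_f$, while
weighted homogeneity amounts to $fM_f=0$. In all cases the length of the kernel
is at most $\dim fM_f=\mu-\tau$, the difference of the Milnor and Tjurina
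numbers. The formula also gives a partial converse to
Corollary~\ref{cor:examples}. For surfaces, a link between the cohomology of
logarithmic forms and weighted homogeneity goes back to Wahl \cite{Wa}.

\begin{introcor}\label{cor:converse}
Suppose that the monodromy of $f$ at $x$ has finite order. Then $f$ is weighted
homogeneous in suitable analytic coordinates if and only if, for all $m\ge2$ and
all $k$, the sheaf $\cN^k$ of the hypersurface $f+z^m=0$ vanishes at $(x,0)$.
\end{introcor}

One may hope that Theorem~\ref{thm:torus} extends to reductive groups, or to
varieties that are weighted homogeneous near each of their points. Both hopes
fail.

\begin{introprop}\label{prop:det}
Let $Z$ be the hypersurface of singular $3\times3$ matrices, with $G={\rm GL}_3$
acting on the left. For all $x\in Z$ and all $p$, the space $H^*(Z,C_Z^p)$ has no
nonzero element invariant under the identity component of $G_x$. However,
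$\cN_Z^3\neq0$.
\end{introprop}

We do not have a necessary and sufficient condition for injectivity beyond
isolated hypersurface singularities.

The Hodge-theoretic input for Theorems~\ref{thm:torus} and~\ref{thm:truncated}
is Proposition~\ref{prop:hodge}, which applies the filtered duality idea of
\cite{CDO} to a finite map $h\colon Z\to\Aff^t$. The new step is to replace the
components of $h$ by higher and higher powers. In the limit, the contribution of
the complexes $C_Z^p$ with $p<k$ is localized, and it can vanish although the
$C_Z^p$ do not. For Theorem~\ref{thm:torus} we combine this with a change of the
variety that depends on the weight under consideration.

\section{Definitions and background}

Varieties are reduced, separated and of finite type over $\CC$, possibly
reducible, and points are closed. In this section $Z=\Spec R$ is an affine
variety with an action of a torus $T$, possibly trivial. Thus $R$ is graded by
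the character lattice of $T$. A subscript $w$ denotes the part of weight $w$, and
we view one-parameter subgroups $\lambda$ of $T$ as linear forms on weights.

We write $\DD(-)=\derR\Hom_R(-,\omega_R^\bullet)$, where $\omega_R^\bullet$ is the
canonical dualizing complex with its natural grading. We use the same symbol for
other finitely generated $\CC$-algebras. This causes no ambiguity, since $\DD$
commutes with restriction of scalars along finite maps.

\subsection{The Du Bois complex and torus actions}
By equivariant resolution of singularities, $Z$ has a $T$-equivariant cubical
hyperresolution $(\epsilon_\alpha\colon Z_\alpha\to Z)$ with all
$\epsilon_\alpha$ projective; see \cite{GNPP} for the construction. Choose a
finite cover of each $Z_\alpha$ by $T$-stable affine open sets. After intersecting
it with the pull-backs of the covers of all $Z_\beta$ to which $Z_\alpha$ maps,
the covers become compatible. The total \v{C}ech complex $B^p$ of the sheaves
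$\Omega^p_{Z_\alpha}$ is then a bounded complex of graded $R$-modules, in
nonnegative degrees, representing $\DB_Z^p$.

Put $A^p=\Gamma(Z,A_Z^p)$, and let $C^p$ be the cone of $A^p\to B^p$. If $M$ is
one of $A,B,C$, exterior differentiation gives maps of complexes
$d\colon M^p\to M^{p+1}$ with $d^2=0$ and $d(am)=a\,dm+da\wedge m$ for $a\in R$.
The graded module $N^k(Z)=\Gamma(Z,\cN_Z^k)$ is
\begin{equation}\label{eq:N}
N^k(Z)=\ker\big(H^*\DD B^k\to H^*\DD A^k\big)
={\rm Im}\big(H^*\DD C^k\to H^*\DD B^k\big).
\end{equation}

We say that $\lambda$ \emph{contracts} $Z$ if it is nonnegative on all weights of
$R$. Its fixed locus is then $W=\Spec R_{\lambda=0}$.

\begin{lemma}\label{lem:contract}
If $\lambda$ contracts $Z$, then it is nonnegative on all weights of $A^p$,
$H^*B^p$ and $H^*C^p$. The $\lambda$-invariant part of $H^*C^p$ is isomorphic to
$H^*(W,C_W^p)$ as an $R_{\lambda=0}$-module.
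\end{lemma}

\begin{proof}
The action of $\lambda$ extends to $\rho\colon\Aff^1\times Z\to Z$, and $\rho_0$ is
a retraction onto $W$. Let $\Phi$ be one of the functors $\Gamma(-,A^p)$ and
$H^q(-,\DB^p)$. The K\"unneth formula gives a map
$\Phi(\Aff^1\times Z)\to\Phi(Z)[t]$, whose value at $t=c$ is the restriction to
$\{c\}\times Z$. Hence $\rho_c^*(e)$ is a polynomial in $c\in\CC$ for each
$e\in\Phi(Z)$. It follows that there are no negative weights, and that $\rho_0^*$
is the projection onto the invariants. Since $\rho_0$ is a retraction, the image
of $\rho_0^*$ is $\Phi(W)$. The assertions for $C^p$ follow from the long exact
sequence of the cone.
\end{proof}

\subsection{Duality and weights}
Let $V_\lambda\subseteq Z$ be the common zero locus of the homogeneous functions
of positive $\lambda$-weight. The first part of the next lemma is the weight
estimate used in Teleman's work on quantization \cite{Te}.

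\begin{lemma}\label{lem:weights}
Let $w$ be a weight with $\lambda(w)>0$.
\begin{enumerate}
\item[i)] We have $H^*_{V_\lambda}(\DD B^k)_w=0$.
\item[ii)] If $\lambda$ contracts $Z$, then also $H^*_{V_\lambda}(\DD A^k)_w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All weights in this proof are $\lambda$-weights.

By duality for the maps $\epsilon_\alpha$, the complex $\DD B^k$ is an iterated
extension of shifts of complexes $\derR\Gamma(Y,\Omega_Y^{\dim Y-k})$, where $Y$
is a component of some $Z_\alpha$. For i) it is thus enough to show that
$H^*_{Y^-}(Y,\Omega_Y^p)$ has no positive weights, where $Y^-$ is the preimage of
$V_\lambda$. The set $V_\lambda$ consists of the points whose $\lambda$-orbit has a
limit in the direction in which functions of negative weight tend to $0$. By
properness, the same description applies to $Y^-$. Therefore $Y^-$ is the
disjoint union of the Bia\l{}ynicki-Birula cells $Y_F^-$, which are affine bundles
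over the components $F$ of the fixed locus \cite{BB}. If we order the $F$ by the
weight of a linearized relatively ample line bundle, the partial unions of cells
are closed. By excision we may consider one cell at a time.

Let $\nu$ be the normal bundle of $Y_F^-$. The only nonzero local cohomology
sheaf of $\Omega_Y^p$ along $Y_F^-$ has an exhaustive increasing filtration with
quotients
\[
\Omega_Y^p|_{Y_F^-}\otimes\det\nu\otimes{\rm Sym}^j\nu,\qquad j\ge0.
\]
Now $\nu^\vee|_F$ is the part of positive weight of $\Omega^1_Y|_F$, so the
restrictions of these bundles to $F$ have weights $\le0$. Functions on the fibers
of $Y_F^-\to F$ also have weights $\le0$. Hence the cohomology of these bundles
has weights $\le0$, proving i).

For ii), write $R$ as a graded quotient of a polynomial ring $P$ in variables of
nonnegative weight. By Lemma~\ref{lem:contract}, $A^k$ has a resolution by finite
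free $P$-modules generated in nonnegative weights. So $\DD A^k$ is represented by
a bounded below complex whose terms are sums of copies of $\omega_P$, with weights
shifted by nonpositive amounts. It remains to note that the local cohomology of
$\omega_P$, with respect to the variables of positive weight, has weights $\le0$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $L$ be a bounded complex of graded $R$-modules with finitely generated
cohomology. If $(H^*L)[1/b]_{-w}=0$ for all homogeneous $b\in R$, then
$(H^*\DD L)[1/a]_w=0$ for all homogeneous $a\in R$.
\end{lemma}

\begin{proof}
After replacing $R$ by $R[1/a]$, we may take $a=1$. Suppose that
$e\in(H^*\DD L)_w$ is nonzero. Its support is closed and $T$-stable, so it
contains a closed orbit $O$. The complex $\derR\Gamma_O(\omega_R^\bullet)$ is a
shift of the graded injective hull $I$ of $\omega_O$, and graded local duality
reads
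\[
H_O^*(L)\simeq\Hom_R(H^*\DD L,I).
\]
Since $O$ has an invariant volume form, $\omega_O\simeq\shO(O)$ as graded modules.
The map $Re\to\shO(O)\subseteq I$ sending $e$ to $1$ has weight $-w$, and it
extends to $H^*\DD L$. Thus $H_O^*(L)_{-w}\ne0$. On the other hand, $H_O^*(L)$ is
computed by the \v{C}ech complex on homogeneous generators of the ideal of $O$. Its
terms are sums of complexes $L[1/b]$, which are acyclic in weight $-w$. This is a
contradiction.
\end{proof}

\subsection{Truncated de Rham complexes and filtered $\Dmod$-modules}
\label{scn:truncated}
We fix $k$. For $h=(h_1,\dots,h_t)\in R^t$ and $M\in\{A,B,C\}$, let $M_h$ be the
total complex of
\[
M^0[y]/(y-h)^{k+1}\overset{d}\longrightarrow M^1[y]/(y-h)^{k}
\overset{d}\longrightarrow\cdots\overset{d}\longrightarrow M^k.
\]
It is a complex of $\CC[y]$-modules containing $M^k[-k]$ as a subcomplex, and
$C_h$ is the cone of $A_h\to B_h$. If the $h_j$ are homogeneous, we grade $M_h$ by
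giving $y_j$ the weight of $h_j$. Put $u_j=y_j-h_j$. Filtering first by $p$ and
then by the order in $u$, we get a finite filtration of $M_h$ whose quotients are
sums of the complexes
\begin{equation}\label{eq:pieces}
M^pu^\gamma[-p],\qquad \gamma\in\mathbf{Z}_{\ge0}^t,\quad p+|\gamma|\le k.
\end{equation}
On these, $y_j$ acts as $h_j$.

Suppose that $h'$ is obtained from $h$ by squaring the $h_j$ with $j\in J$. Sending
$y_j'$ to $y_j^2$ for $j\in J$, and to $y_j$ otherwise, defines a filtered map of
complexes $M_{h'}\to M_h$. Since $y_j^2-h_j^2=2h_ju_j+u_j^2$, it acts on
\eqref{eq:pieces} as multiplication by
\begin{equation}\label{eq:transition}
\prod_{j\in J}(2h_j)^{\gamma_j}.
\end{equation}

If $h\colon Z\to\Aff^t$ is finite, then $M_h$ has finitely generated cohomology
over $\CC[y]$, and we form $\DD M_h$ over this ring.

\begin{proposition}\label{prop:hodge}
If $h\colon Z\to\Aff^t$ is finite, then $H^*\DD B_h\to H^*\DD A_h$ is injective.
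Equivalently, $H^*\DD C_h\to H^*\DD B_h$ is zero.
\end{proposition}

\begin{proof}
We use the following results of Saito. On a smooth variety $S$, a filtered
differential complex $L^\bullet$ gives a filtered complex of right
$\Dmod_S$-modules $\DR^{-1}L^\bullet=L^\bullet\otimes_{\shO_S}\Dmod_S$,
compatibly with direct images. Its filtered dual is the complex of differential
operators from $L^\bullet$ to the Cousin resolution $\mathcal{K}_S^\bullet$ of
$\omega_S[\dim S]$; see \cite[\S\S2.2--2.4]{Sa1}. For a closed embedding of $Z$ in
a smooth variety, $\DR^{-1}B^\bullet$ is the filtered complex underlying the
direct image of $\QQ_Z^H$; see \cite[Theorem~4.2]{Sa4}. Finally, duals and proper
direct images of complexes of mixed Hodge modules are computed by the filtered
functors, and the underlying filtered complexes are strict \cite{Sa2}.

Embed $Z$ in $X=\Aff^n$ and extend $h$ to a map $X\to S=\Aff^t$. We first ignore
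filtrations. Applying $\DR^{-1}$ and the $\Dmod$-module duality $\mathbb{D}$ to
$\Omega_X^\bullet\to A^\bullet\to B^\bullet$, we obtain
\[
\mathbb{D}\DR^{-1}B^\bullet\longrightarrow\mathbb{D}\DR^{-1}A^\bullet
\longrightarrow\omega_X[n].
\]
The middle term is supported on $Z$, so the second map factors through
$\derR\Gamma_Z(\omega_X)[n]$. The resulting map
$\mathbb{D}\DR^{-1}B^\bullet\to\derR\Gamma_Z(\omega_X)[n]$ is an isomorphism:
both sides are regular holonomic, and $\Omega_X^\bullet\to B^\bullet$ represents
$\CC_X\to\CC_Z$ in the analytic topology. Thus the first map has a left inverse.
By biduality for coherent $\Dmod_X$-modules,
$\DR^{-1}A^\bullet\to\DR^{-1}B^\bullet$ has a right inverse.

Push forward to $S$ and dualize. The map of filtered complexes
\[
\mathcal{B}=\mathbb{D}\DR^{-1}h_*B^\bullet\longrightarrow
\mathcal{A}=\mathbb{D}\DR^{-1}h_*A^\bullet
\]
has a left inverse once the filtrations are forgotten. Moreover, $\mathcal{B}$
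underlies the dual of $h_*\QQ_Z^H$, so it is strict. The composition
$\cH^iF_k\mathcal{B}\to\cH^i\mathcal{B}\to\cH^i\mathcal{A}$ is therefore injective,
and hence so is $\cH^iF_k\mathcal{B}\to\cH^iF_k\mathcal{A}$.

Here $F_k$ consists of the differential operators with values in
$\mathcal{K}_S^\bullet$ that have order $\le k-p$ on $h_*M^p$. Such an operator is
the same as a $\CC[y]$-linear map defined on the module of principal parts
$M^p[y]/(y-h)^{k+1-p}$. Thus the global sections of $F_k\mathcal{A}$ and
$F_k\mathcal{B}$ are $\DD A_h$ and $\DD B_h$.
\end{proof}

\section{Results for arbitrary varieties}

\subsection{Injectivity in a given weight}
We keep the notation of the previous section. Theorem~\ref{thm:torus} rests on
two propositions. The first is a criterion for $N^k(Z)$ to vanish in one weight.

\begin{proposition}\label{prop:criterion}
Let $w$ be a weight. If $(H^*C^p)[1/b]_{-w}=0$ for all $p<k$ and all homogeneous
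$b\in R$, then $N^k(Z)_w=0$.
\end{proposition}

\begin{proof}
Choose homogeneous generators $x_1,\dots,x_n$ of $R$. For $m$ a power of $2$, the
tuple $h(m)=(x_1^m,\dots,x_n^m)$ defines a finite map. Consider the exact sequences
\[
0\longrightarrow C^k[-k]\longrightarrow C_{h(m)}\longrightarrow Q_m
\longrightarrow0.
\]
By \S\ref{scn:truncated} they form an inverse system, which is constant on the
left. Dualizing, we get an exact sequence
\begin{equation}\label{eq:limit}
\varinjlim_m\,(H^i\DD C_{h(m)})_w\longrightarrow\big(H^i\DD(C^k[-k])\big)_w
\longrightarrow\varinjlim_m\,(H^{i+1}\DD Q_m)_w .
\end{equation}

The system $(Q_m)$ has a finite filtration whose quotients are sums of systems
$(C^pu^\gamma[-p])$ with $p<k$. By \eqref{eq:transition}, the map from level $2m$
to level $m$ in such a system is multiplication by $2^{|\gamma|}x^{m\gamma}$. At
level $m$, the weight of $u^\gamma$ is that of $x^{m\gamma}$. Hence the maps
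$e\,u^{-\gamma}\mapsto e/(m^{|\gamma|}x^{m\gamma})$ give an isomorphism of graded
modules
\[
\varinjlim_m H^*\DD(C^pu^\gamma)\simeq(H^*\DD C^p)[1/x^\gamma].
\]
The right-hand side vanishes in weight $w$ by Lemma~\ref{lem:dual}; this includes
the case $\gamma=0$. So the last term of \eqref{eq:limit} is zero.

It follows that every class of weight $w$ in $H^*\DD(C^k[-k])$ lifts to
$H^*\DD C_{h(m)}$ for some $m$. The lift maps to zero in $H^*\DD B_{h(m)}$ by
Proposition~\ref{prop:hodge}, so the class itself maps to zero in
$H^*\DD(B^k[-k])$. We conclude by \eqref{eq:N}.
\end{proof}

Under the hypothesis of Theorem~\ref{thm:torus}, this criterion need not apply to
$Z$ itself. The second proposition allows us to modify $Z$.

\begin{proposition}\label{prop:cut}
Let $\lambda(w)>0$ and $Z'=\Spec R_{\lambda\ge0}$. Then $N^k(Z)_w$ embeds in
$N^k(Z')_w$.
\end{proposition}

\begin{proof}
The subring $R'=R_{\lambda\ge0}$ is reduced, and it is finitely generated by
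Gordan's lemma. If $b$ is homogeneous of positive $\lambda$-weight, then
$R'[1/b]=R[1/b]$. Hence $Z\to Z'$ identifies $U=Z\smallsetminus V_\lambda$ with the
corresponding open subset of $Z'$. Restriction to $U$ gives a commutative diagram
\[
\begin{array}{ccccc}
H^*(Z,\DD\DB^k_Z)_w&\longrightarrow&H^*(U,\DD\DB^k_U)_w&\longleftarrow&
H^*(Z',\DD\DB^k_{Z'})_w\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
H^*(Z,\DD A^k_Z)_w&\longrightarrow&H^*(U,\DD A^k_U)_w&\longleftarrow&
H^*(Z',\DD A^k_{Z'})_w .
\end{array}
\]
Both maps in the top row are bijective by Lemma~\ref{lem:weights}~i). Since
$\lambda$ contracts $Z'$, the bottom right map is bijective by
Lemma~\ref{lem:weights}~ii). So the kernel of the left vertical map embeds in that
of the right one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $w$ be a weight that lies in no $\sigma(x)$ with $x\in\Sigma_k^T(Z)$. We must
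show that $N^k(Z)_w=0$.

Each orbit cone is spanned by the weights of a subset of a fixed finite set of
homogeneous generators of $R$. So there are finitely many orbit cones, all
rational polyhedral. Let $\sigma_1,\dots,\sigma_r$ be those that do not contain
$w$, where possibly $r=0$. Choose one-parameter subgroups $\lambda_i$ with
\[
\lambda_i(w)>0\quad\text{and}\quad\lambda_i|_{\sigma_i}\le0.
\]
Let $R'\subseteq R$ be the sum of the weight spaces on which all $\lambda_i$ are
nonnegative, and put $Z'=\Spec R'$. Applying Proposition~\ref{prop:cut} $r$ times,
we embed $N^k(Z)_w$ in $N^k(Z')_w$. It is thus enough to check the hypothesis of
Proposition~\ref{prop:criterion} for $Z'$. Let $p<k$, and let $b\in R'$ be nonzero
and homogeneous, of weight $v$.

Suppose first that $\lambda_i(v)=0$ for some $i$. Then $\lambda_i$ contracts
$\Spec R'[1/b]$. Since $\lambda_i(-w)<0$, Lemma~\ref{lem:contract} shows that
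$H^*(Z',C^p_{Z'})[1/b]$ vanishes in weight $-w$.

Suppose next that $\lambda_i(v)>0$ for all $i$. Then $R'[1/b]=R[1/b]$, so we have
to show that every element $e/b^j\in H^*(Z,C_Z^p)[1/b]$ of weight $-w$, with $e$
homogeneous, is zero. Let $x\in Z$ be a point with $b(x)\ne0$. Then
$v\in\sigma(x)$, so $\sigma(x)$ is none of the $\sigma_i$, and thus
$w\in\sigma(x)$. By the choice of $w$, we have $x\notin\Sigma_k^T(Z)$. Moreover,
all characters in $\sigma(x)$ are trivial on the torus $T_x$. Hence $e$, which has
weight $jv-w$, is $T_x$-invariant, and its germ at $x$ is zero. As this holds
whenever $b(x)\neq0$, we get $e/b^j=0$.
\end{proof}

\subsection{Contracting actions}
We now verify the hypothesis of Theorem~\ref{thm:torus} in the cases listed in
the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We show each time that $\Sigma_k^T(Z)=\emptyset$. By Lemma~\ref{lem:contract}, we
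have $x\notin\Sigma_k^T(Z)$ as soon as
\begin{itemize}
\item[$(*)$] some one-parameter subgroup of $T$ contracts $Z$, and its fixed locus
$W$ satisfies $x\in W\smallsetminus\Sigma_k(W)$.
\end{itemize}

In i), take $T=\CC^*$. The points of $W$ satisfy $(*)$, and the other points are
not in $\Sigma_k(Z)$.

In ii), the orbit of $x$ corresponds to a face of the cone spanned by the weights
of $R$. A linear form $\lambda$ that is nonnegative on this cone and cuts out the
face contracts $Z$. Its fixed locus is the closure of the orbit, which is smooth
at $x$.

In iii), inverting a homogeneous function, we may assume that the orbit of $x$ is
closed. The ring $R^T$ has dimension at most one. If it has dimension one, then
$Z$ is given by a polyhedral divisor on a smooth affine curve \cite{AH}, so it is
toroidal \cite[\S2]{LS}. In this case each $\DB_Z^p$ is a sheaf
\cite[Chapter~V.4]{GNPP}, and $C_Z^p=0$.

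Suppose instead that $R^T=\CC$. Let $L$ be the largest linear subspace of the
cone spanned by the weights of $R$, and let $\lambda$ be nonnegative on this cone
and zero exactly on $L$. If $b\ne0$ has weight in $L$, then $b^jb'$ is a nonzero
constant for some $j>0$ and some homogeneous $b'$, so $b$ is a unit. Therefore
$R_{\lambda=0}$ is a group algebra, and the fixed locus of $\lambda$ is a single
closed orbit. Since $R^T=\CC$, there is only one closed orbit, so $(*)$ holds.
\end{proof}

\subsection{Surjectivity for truncated complexes}
We now let $T$ be trivial, and take powers only of the equations of
$\Sigma_k(Z)$.

\begin{proof}[Proof of Theorem~\ref{thm:truncated}]
We may assume that $Z$ is affine. We have to show that
$H_x^*(B_g)\to H_x^*(C_g)$ is zero. Let $a_1,\dots,a_r$ generate the ideal of
$\Sigma_k(Z)\cup\{x\}$, and for $m$ a power of $2$ put
$h(m)=(g_1,\dots,g_s,a_1^m,\dots,a_r^m)$.

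By assumption, $x$ is isolated in its fiber under $h(m)$. By Zariski's Main
Theorem, a neighborhood of $x$ is open in a variety that is finite over
$\Aff^{s+r}$. Apply Proposition~\ref{prop:hodge} to this variety, and then local
duality at the image of $x$. Local cohomology at this image is the direct sum of
the local cohomologies at the points of the fiber. We conclude that
\begin{equation}\label{eq:zero}
H_x^*(B_{h(m)})\longrightarrow H_x^*(C_{h(m)})\quad\text{is zero for all }m.
\end{equation}

Consider now the inverse system of exact sequences
\[
0\longrightarrow C_g\longrightarrow C_{h(m)}\longrightarrow Q_m\longrightarrow0,
\]
which is constant on the left. The complex $Q_m$ is built from those pieces
\eqref{eq:pieces} for which $\gamma_j>0$ for some $j>s$. For these we have $p<k$,
so a power of each $a_j$ annihilates $H_x^*(C^p)$. Call an inverse system
\emph{essentially zero} if each term receives the zero map from all sufficiently
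late terms. By \eqref{eq:transition}, the systems $H_x^*(C^pu^\gamma)$ are
essentially zero. This property is preserved by subquotients and extensions, so
it holds for $H_x^*(Q_m)$.

The connecting map $H_x^{i-1}(Q_m)\to H_x^i(C_g)$ factors through
$H_x^{i-1}(Q_1)$, so it vanishes for $m\gg0$. For such $m$ the map
$H_x^*(C_g)\to H_x^*(C_{h(m)})$ is injective, and the theorem follows from
\eqref{eq:zero}.
\end{proof}

\section{Results for hypersurfaces}

In this section $A^p=\Omega^p$, and $Z$ is a reduced hypersurface defined by $f$ in
a smooth variety $X$ of dimension $n$. The $\Dmod_X$-module
$\cH=\shO_X(*Z)/\shO_X$ has the Hodge filtration $F$ and the pole order filtration
$E_p\cH=\shO_X((p+1)Z)/\shO_X$, with $F_p\subseteq E_p$. We use the following fact
from the proof of \cite[Theorem~A]{MP}, which builds on \cite{MP2}. If
${\rm codim}_Z(Z_{\rm sing})\ge k$, then the morphism
\[
\derR\sHom_{\shO_Z}(\DB_Z^k,\omega_Z)[k]\longrightarrow
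\derR\sHom_{\shO_Z}(\Omega_Z^k,\omega_Z)[k]
\]
is identified with the natural map
\[
\varphi_k\colon\Gr^F_{k-n}\DR_X\cH\longrightarrow\Gr^E_{k-n}\DR_X\cH .
\]
In degree $-i$, these complexes have the term $\Omega_X^{n-i}\otimes\Gr_{k-i}\cH$.

\subsection{The kernel for isolated singularities}
Let $B_f=\bigoplus_{j\ge0}\shO_X\partial_t^j\delta$ be the direct image of
$\shO_X$ under the graph embedding, with its decreasing $V$-filtration and with
$F_pB_f=\bigoplus_{j\le p}\shO_X\partial_t^j\delta$. Saito's microlocal
$V$-filtration \cite{Sa3} induces a filtration of $\shO_X$ by ideals $\tV^\beta$,
such that $\tV^\beta=\shO_X$ for $\beta\le0$ and
\[
\Gr_p^FV^\alpha B_f=\tV^{p+\alpha}\cdot\partial_t^p\delta
\quad\text{for }p\ge0,\ \alpha\le1.
\]
When $x$ is an isolated singular point, $V^\beta M_f$ is the image of $\tV^\beta$
in $M_f$; see \cite[\S1]{JKSY}. Its first and last jumps are the minimal exponent
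$\ta$ and $n-\ta$.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We work with stalks at $x$, and we trivialize $\omega_X$. Let $K$ be the Koszul
complex $(\Omega_X^{n+\bullet},df\wedge)$, which is a resolution of $M_f$. For an
integer $j\ge0$, let $K_j\subseteq K$ be the subcomplex having
$\tV^{j-i}\Omega_X^{n-i}$ in degree $-i$. We first recall why
\begin{equation}\label{eq:strict}
K_j\ \text{is a resolution of}\ V^jM_f .
\end{equation}
We have $K_0=K$. The quotient $K_j/K_{j+1}$ has a finite filtration whose
quotients are graded pieces of the de Rham complexes of the modules
$\Gr_V^\alpha B_f$, with $\alpha\in[0,1)$. These modules are the summands of the
vanishing cycles of $f$, a mixed Hodge module supported at $x$. Hence
$K_j/K_{j+1}$ has cohomology only in degree $0$, and \eqref{eq:strict} follows by
induction on $j$.

Consider next the $\Dmod_X$-linear map $\theta\colon B_f\to\cH$ given by
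$v\partial_t^j\delta\mapsto j!\,v/f^{j+1}$. Since
$t\cdot v\partial_t^j\delta=fv\partial_t^j\delta-jv\partial_t^{j-1}\delta$, it
induces isomorphisms $F_pB_f/tF_pB_f\simeq E_p\cH$. We have
$\theta(F_pV^1B_f)=F_p\cH$ by \cite[Theorem~1.4]{CDMO}. Moreover, $tb\in V^1B_f$
implies $b\in V^0B_f$, because $t$ is injective on $\Gr_V^\alpha B_f$ for
$\alpha\ne0$. Therefore $F_p\cH\simeq F_pV^1B_f/tF_pV^0B_f$, and for $p\ge0$ the
map $\Gr_p^F\cH\to\Gr_p^E\cH$ is the natural map
\[
\tV^{p+1}/f\tV^p\longrightarrow\shO_X/f\shO_X .
\]

It follows that in degrees $\ge-k$, the morphism $\varphi_k$ agrees with
\[
\psi\colon K_{k+1}/fK_k\longrightarrow K/fK,
\]
while $\psi$ is an isomorphism in degrees $<-k$. So $\varphi_k$ and $\psi$ have
quasi-isomorphic cones, and since $k\ge1$, they induce the same map on $\cH^0$.
By \eqref{eq:strict}, the cone of $\psi$ is quasi-isomorphic to the complex
\[
M_f/V^kM_f\overset{f}\longrightarrow M_f/V^{k+1}M_f,
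\]
placed in degrees $-1$ and $0$. Hence $\cH^i(\varphi_k)$ is injective for $i\ne0$.
Again by \eqref{eq:strict}, $\cH^0(\varphi_k)$ is the natural map
$V^{k+1}M_f/fV^kM_f\to M_f/fM_f$, whose kernel is as stated.
\end{proof}

\begin{example}\label{ex:E12}
Suppose that $\mu-\tau=1$. Then $fM_f$ is the socle of the Gorenstein algebra
$M_f$. So $fV^kM_f=0$ exactly when $V^kM_f\ne M_f$, and $fM_f\subseteq V^{k+1}M_f$
exactly when $V^{k+1}M_f\ne0$. Thus injectivity fails in degree $k$ if and only if
\[
\ta<k\le n-1-\ta .
\]
For $f=x^2+y^3+z^7+yz^5$ we have $\mu=12$, $\tau=11$ and $\ta=41/42$, so it fails
for $k=1$. By contrast, it holds for all $k$ for $x^2+y^3+z^7$, which has the same
spectrum.
\end{example}

\begin{remark}\label{rmk:product}
Let $Z$ be the first of these two surfaces, and consider $Z\times\Aff^1$, with
$k=1$ and $s=0$. Let $t$ be the coordinate on $\Aff^1$ and $M\in\{A,B\}$. By the
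K\"unneth formula, the part of weight $-1$ in $t$ of the local cohomology of the
truncated complex at $(x,0)$ is, up to shift, $H_x^*$ of the cone of
\[
M^{\le1}\,t^{-1}\longrightarrow M^{\le0}\,t^{-2}dt .
\]
This cone is a shift of $M^1$. Hence the conclusion of
Theorem~\ref{thm:truncated} fails here, where $g$ is constant on the curve
$\Sigma_1(Z\times\Aff^1)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
The Milnor algebra of $f+z^m$ is $\bigoplus_{j=1}^{m-1}M_fz^{j-1}$, and $f+z^m$ acts
on it as $f$. If $f$ is weighted homogeneous, this action is zero, and
Theorem~\ref{thm:kernel} gives $\cN^k=0$ for $1\le k\le n$. The case $k=0$ is
\cite{KS}, and $\DB^k=0$ for $k>n$.

For the converse, the Thom--Sebastiani theorem \cite{MSS} says that $V^k$ of this
algebra is $\bigoplus_jV^{k-j/m}M_f\,z^{j-1}$. Letting $k$ and $m$ vary in
Theorem~\ref{thm:kernel}, we get
\[
V^{\beta+1}M_f\cap fM_f=fV^\beta M_f
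\]
for all nonintegral rational $\beta\in(0,n)$. By left continuity this holds for
all $\beta\in(0,n)$. By a theorem of Varchenko (see \cite{Va}, \cite{SS}), the
endomorphism of degree one of $\Gr_VM_f$ induced by $f$ has the same Jordan form
as the logarithm of the unipotent part of the monodromy. In our case it is
therefore zero, that is, $fV^\beta M_f\subseteq V^{>\beta+1}M_f$.

Suppose that the class of $f$ in $M_f$ is nonzero, and let $\beta+1$ be its order
with respect to $V$. Then $\beta\in(0,n)$, and we get
$f\in fV^\beta M_f\subseteq V^{>\beta+1}M_f$, a contradiction. So
$f\in(\partial f)$, and $f$ is weighted homogeneous by K.~Saito's theorem
\cite{SaK}.
\end{proof}

\subsection{The determinant}
The Hodge filtration along the determinant was determined completely by Perlman
and Raicu \cite{PR}. We only need the position of one element, and we find it
directly.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
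Given $x\in Z$, let $\lambda(t)\in G$ act as the identity on the image of $x$, and
as $t$ on a complement. Then $\lambda$ fixes $x$ and contracts $Z$. Its fixed locus
is the linear space $\Hom(\CC^3,{\rm Im}\,x)$. The first assertion thus follows
from Lemma~\ref{lem:contract}.

Let $X=\Aff^9$, $f=\det$ and $U=X\smallsetminus Z\simeq G$, and write $F_p$ for
the global sections of $F_p\shO_X(*Z)$. Since ${\rm codim}_Z(Z_{\rm sing})=3$, it
is enough to show that $\cH^0(\varphi_3)$ is not injective. Its source is
$F_3/(F_2+\sum_i\partial_iF_2)$.

The space $H^9(U,\CC)=\Gamma(U,\omega_U)/d\Gamma(U,\Omega_U^8)$ is spanned by the
class of $\eta=dx/f^3$, which is up to scalar the only $G$-invariant top form on
$U$. Since $G$ is reductive and acts trivially on $H^9(U,\CC)$, the $G$-stable
space $F_p\,dx$ has nonzero image in $H^9(U,\CC)$ if and only if it contains
$\eta$.

The cohomology of ${\rm GL}_3$ is an exterior algebra on classes of Hodge types
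$(1,1)$, $(2,2)$ and $(3,3)$, so $H^9(U,\CC)$ has type $(6,6)$. The image of
$F_p\,dx$ contains $F^{9-p}H^9(U,\CC)$, as one sees by restricting the filtered
logarithmic de Rham complex of a compactification. Hence $1/f^3\in F_3$. On the
other hand, the Bernstein--Sato polynomial of $f$ is $(s+1)(s+2)(s+3)$ by Cayley's
identity, so $Z$ has minimal exponent $2$. Therefore $F_2\cH\ne E_2\cH$ (see
\cite[Theorem~1.3]{CDMO}), which means that $1/f^3\notin F_2$.

It follows that $(F_2+\sum_i\partial_iF_2)\,dx$ maps to zero in $H^9(U,\CC)$, so
$1/f^3$ is nonzero in the source of $\cH^0(\varphi_3)$. Its class in $\cH$ lies in
$E_2\cH$, so it belongs to the kernel.
\end{proof}

\begin{thebibliography}{CDMO}

\bibitem[AH]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic
torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[BB]{BB} A.~Bia\l{}ynicki-Birula, \emph{Some theorems on actions of
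algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[CDMO]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a} and S.~Olano,
\emph{$V$-filtrations and minimal exponents for local complete intersections},
J. Reine Angew. Math. \textbf{811} (2024); arXiv:2208.03277.

\bibitem[CDO]{CDO} Q.~Chen, B.~Dirks and S.~Olano, \emph{Filtrations on local
cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual-Gainza and
F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture
Notes in Math. \textbf{1335}, Springer, 1988.

\bibitem[JKSY]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito and Y.~Yoon, \emph{Hodge
ideals and spectrum of isolated hypersurface singularities}, Ann. Inst. Fourier
\textbf{72} (2022), 465--510.

\bibitem[Ko]{Ko} S.~Kov\'acs, \emph{Complexes of differential forms and
singularities: the injectivity theorem}, arXiv:2505.09912.

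\bibitem[KS]{KS} S.~Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform},
Adv. Stud. Pure Math. \textbf{70} (2016), 49--65.

\bibitem[LS]{LS} A.~Liendo and H.~S\"u\ss, \emph{Normal singularities with torus
actions}, Tohoku Math. J. \textbf{65} (2013), 105--130.

\bibitem[MSS]{MSS} L.~Maxim, M.~Saito and J.~Sch\"urmann, \emph{Thom--Sebastiani
theorems for filtered $\Dmod$-modules and for multiplier ideals}, Int. Math. Res.
Not. (2020), no.~1, 91--111.

\bibitem[MP1]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{On $k$-rational and $k$-Du
Bois local complete intersections}, arXiv:2207.08743.

\bibitem[MP2]{MP2} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local
cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi
\textbf{10} (2022), e22.

\bibitem[NN]{NN} H.~Ning and B.~Nugent, \emph{Higher Du Bois and higher rational
pairs}, arXiv:2510.19813.

\bibitem[PR]{PR} M.~Perlman and C.~Raicu, \emph{Hodge ideals for the determinant
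hypersurface}, Selecta Math. \textbf{27} (2021).

\bibitem[PSV]{PSV} M.~Popa, W.~Shen and A.~D.~Vo, \emph{Injectivity and vanishing
for the Du Bois complexes of isolated singularities}, arXiv:2409.18019.

\bibitem[SaK]{SaK} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\bibitem[Sa1]{Sa1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res.
Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa2]{Sa2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math.
Sci. \textbf{26} (1990), 221--333.

\bibitem[Sa3]{Sa3} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math.
France \textbf{122} (1994), 163--184.

\bibitem[Sa4]{Sa4} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties},
Math. Ann. \textbf{316} (2000), 283--331.

\bibitem[SS]{SS} J.~Scherk and J.~H.~M.~Steenbrink, \emph{On the mixed Hodge
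structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985),
641--665.

\bibitem[SVV]{SVV} W.~Shen, S.~Venkatesh and A.~D.~Vo, \emph{On $k$-Du Bois and
$k$-rational singularities}, arXiv:2306.03977.

\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of
Math. \textbf{152} (2000), 1--43.

\bibitem[Va]{Va} A.~N.~Varchenko, \emph{On the monodromy operator in vanishing
cohomology and the operator of multiplication by $f$ in the local ring}, Soviet
Math. Dokl. \textbf{24} (1981), 248--252.

\bibitem[Wa]{Wa} J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein
surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\end{thebibliography}

\end{document}
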